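\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{{\mathbb E}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\TK}{T^{K}_{\alpha}}
\newcommand{\LK}{L^{K}_{\alpha}}
\newcommand{\WH}{W^{1,2}_{\alpha}(H,\mu)}
\newcommand{\WK}{\mathring{W}^{1,2}_{\alpha}(K,\mu)}

\begin{document}

\title[Identification of the Dirichlet semigroup]
{On the identification of the Ornstein--Uhlenbeck Dirichlet semigroup
in closed subsets of Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Da Prato and Lunardi: in any closed
subset $K$ of a Hilbert space, the variational solution of the Dirichlet
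problem for $\lambda\varphi-\mathcal L_\alpha\varphi=f$, where
$\mathcal L_\alpha$ is a self-adjoint Ornstein--Uhlenbeck operator, is the
Laplace transform of the semigroup stopped on leaving $K$. We compute the
quadratic form of the stopped semigroup directly. Bernoulli's inequality bounds
it from above by the Dirichlet integral, and positivity then forces equality.
No approximating equation, compactness argument or potential theory is needed.
The proof also covers the sets $K$ for which the stopped semigroup is not
strongly continuous in $L^2(K,\mu)$.
\end{abstract}

\maketitle

\section{Introduction and statement of the problem}

This note concerns the probabilistic solution of the Dirichlet problem in an
arbitrary closed subset $K$ of a real separable Hilbert space $H$. Fix a
symmetric, strictly positive, trace class operator $Q$ in $H$ and a number
$\alpha\in[0,1]$. Put $A=Q^{-1}$, let $\mu$ be the centered Gaussian measure
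with covariance $Q$, and let
\[
\mathcal L_\alpha\varphi(x)=\frac12\,\mathrm{Tr}\,[Q^{1-\alpha}D^2\varphi(x)]
-\frac12\,\langle x,A^{\alpha}D\varphi(x)\rangle .
\]
For $\lambda>0$ and $f\in L^2(K,\mu)$, the problem
\begin{equation}\label{problem}
\lambda\varphi-\mathcal L_\alpha\varphi=f\ \text{ in }K,
\qquad \varphi=0\ \text{ on }\partial K,
\end{equation}
has a unique weak solution in the space $\WK$ of the Sobolev functions on $H$
that vanish a.e.\ outside $K$. The corresponding self-adjoint operator is
called $M_\alpha$ (see Section \ref{sect:weak}).

On the probabilistic side, let $X(t,x)$ be the mild solution of
\[
dX=-\tfrac12A^\alpha X\,dt+A^{(\alpha-1)/2}\,dW(t),\qquad X(0,x)=x,
\]
where $W$ is a cylindrical Wiener process. It is a Markov process, and as in
\cite{DL} we work with its version with continuous paths (see \cite{I} or
\cite[Thm.~2.5]{AN}). With $\tau_x=\inf\{t\ge0: X(t,x)\notin K\}$, the
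\emph{stopped semigroup} is
\begin{equation}\label{stopped}
\TK(t)f(x)=\E\big[f(X(t,x))\one_{\{\tau_x\ge t\}}\big],
\qquad x\in K,\ t>0.
\end{equation}
The main theorem of Da Prato and Lunardi \cite[Thm.~3.8]{DL} says that the weak
solution of \eqref{problem} is
\begin{equation}\label{laplace}
\varphi=\int_0^\infty e^{-\lambda t}\,\TK(t)f\,dt ,
\end{equation}
so that $M_\alpha$ generates $\TK(t)$. Our aim is a simpler proof of this fact.

The proof in \cite{DL} is by penalization. One constructs the Feynman--Kac
semigroups with potentials $V/\varepsilon$, where $V$ vanishes exactly on $K$,
identifies their generators, proves estimates for their resolvents that are
uniform in $\varepsilon$, and identifies a weak limit as $\varepsilon\to0$.
Assaad and van Neerven \cite{AN} follow this scheme for non-symmetric
operators. Penalization is also the method in the study of Kac regularity for
Brownian motion \cite{HZ,BG}, where the limit may be taken with the monotone
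convergence theorem for forms. Two other general theories lead to results of
this kind. One is that of parts of Dirichlet forms \cite[\S4.4]{FOT}, which
rests on capacities and quasi-continuous versions. The other, and the closest
to this note, is Kato's product formula for forms that are not densely defined
\cite{Kato}. It identifies the limit of $(Pe^{tL/n}P)^n$ for a self-adjoint
$L\le0$ and an orthogonal projection $P$, by means of Chernoff's theorem and,
again, weak limits of approximate resolvents (see also \cite{EI}). Arendt and
Batty \cite{AB} showed that for positive semigroups, when $P$ is the
multiplication by an indicator function, the product formula and penalization
have the same limit.

We use none of these results, and we solve no approximate equation. Let
$T_\alpha(t)$ be the transition semigroup of $X$ and let $a(u)$ be the
Dirichlet integral of $u$ over $H$. The proof comes down to two inequalities:
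for $0\le u\in L^2(K,\mu)$,
\begin{equation}\label{sandwich}
\frac1t\int_K(u-T_\alpha(t)u)\,u\,d\mu\ \le\
\frac1t\int_K(u-\TK(t)u)\,u\,d\mu\ \le\ a(u).
\end{equation}
The first holds because stopping discards paths. The second is Bernoulli's
inequality $1-r^n\le n(1-r)$, applied to the process observed at $n$ equally
spaced times. As $t\to0$ the left hand side tends to $a(u)$, so the quadratic
form of the stopped semigroup is the Dirichlet integral.

The ingredients are classical. Observation at discrete times is the
probabilistic reading of the product in \cite{Kato,AB}. The difference
quotients in \eqref{sandwich} are the usual approximating forms
\cite[\S1.3]{FOT}. Our use of positivity is the easy half of the criteria of
Beurling--Deny and Ouhabaz for positivity and domination
\cite[Ch.~2]{O}. The contribution of this note is the observation that,
together with Bernoulli's inequality, they make any convergence theorem for
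resolvents or forms unnecessary.

One point in the statement needs care. In \cite[Prop.~3.6]{DL}, $\TK(t)$ is
said to be strongly continuous in $L^2(K,\mu)$. The behavior at $t=0$ was
questioned in \cite[Rem.~4.2]{AN}, and strong continuity can indeed fail if
$\mu(\partial K)>0$ (Example \ref{cantor}). We prove that \eqref{laplace} is
the weak solution for every closed $K$ and every $f\in L^2(K,\mu)$, and that
$M_\alpha$ generates $\TK(t)$ in the space where $M_\alpha$ is defined, namely
the closure of $\WK$ in $L^2(K,\mu)$.

\section{Notation and preliminaries}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and the norm of
$L^2(H,\mu)$. Functions on $K$ are extended by zero, so that $L^2(K,\mu)$ is a
closed subspace of $L^2(H,\mu)$. The material of this section is standard.

\subsection{The form of a self-adjoint semigroup}

We recall how a semigroup determines its form, without assuming continuity at
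$t=0$.

\begin{lem}\label{form}
Let $S(t)$, $t>0$, be self-adjoint contractions in a Hilbert space, with
$S(t+s)=S(t)S(s)$. As $t\to0$, $S(t)$ converges strongly to an orthogonal
projection $\Pi$, and $S(t)=S(t)\Pi=\Pi S(t)$. Thus $S(t)$ is a $C_0$-semigroup
in the range of $\Pi$, with a self-adjoint generator $G\le0$. For every $u$,
\begin{equation}\label{limit}
\lim_{t\to0}\frac{(u-S(t)u,u)}{t}=
\begin{cases}
\|(-G)^{1/2}u\|^2 & \text{if } u\in D((-G)^{1/2}),\\
+\infty & \text{otherwise.}
\end{cases}
\end{equation}
\end{lem}

\begin{proof}
Since $S(t)-S(t+s)=S(t/2)(I-S(s))S(t/2)\ge0$, the bounded family $S(t)$
increases as $t\downarrow0$ to a self-adjoint strong limit $\Pi$. From
$S(2t)=S(t)^2$ we get $\Pi=\Pi^2$ and $\|S(t)u\|^2\le(\Pi u,u)$. Hence
$S(t)=S(t)\Pi$, and $S(t)=\Pi S(t)$ by taking adjoints. If $u=\Pi u$, then
\eqref{limit} follows from the spectral theorem, because
$(1-e^{-tr})/t\uparrow r$ for $r\ge0$. If $u\ne\Pi u$, the numerator in
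\eqref{limit} tends to $\|u-\Pi u\|^2>0$.
\end{proof}

\subsection{The Sobolev space over $H$}

Let $\mathcal E_\alpha(H)$ be the span of the functions
$\cos\langle x,h\rangle$ and $\sin\langle x,h\rangle$, $h\in D(A^\alpha)$. Let
$\nabla_\alpha$ be the closure in $L^2(H,\mu)$ of the operator
$Q^{(1-\alpha)/2}D$ defined on $\mathcal E_\alpha(H)$. By definition, $\WH$ is
its domain.

We need only the following textbook facts about
$T_\alpha(t)f(x)=\E[f(X(t,x))]$, see \cite[Ch.~9, 10]{DZ}. It leaves $\mu$
invariant and is a $C_0$-semigroup of contractions in $L^2(H,\mu)$. The space
$\mathcal E_\alpha(H)$ is a core for its generator $L_\alpha$, and Gaussian
integration by parts gives
\[
(L_\alpha u,v)=-\frac12\int_H\langle\nabla_\alpha u,\nabla_\alpha v\rangle\,d\mu,
\qquad u,v\in\mathcal E_\alpha(H).
\]
So $L_\alpha$ and $T_\alpha(t)$ are self-adjoint. A core for $L_\alpha$ is also
a core for $(-L_\alpha)^{1/2}$, whence $D((-L_\alpha)^{1/2})=\WH$, and
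\eqref{limit} reads
\begin{equation}\label{a}
a(u):=\lim_{t\to0}\frac{(u-T_\alpha(t)u,u)}{t}=
\begin{cases}
\frac12\int_H|\nabla_\alpha u|^2\,d\mu & \text{if } u\in\WH,\\
+\infty & \text{otherwise.}
\end{cases}
\end{equation}

\subsection{The Sobolev space over $K$ and weak solutions}\label{sect:weak}

Set $\WK=\WH\cap L^2(K,\mu)$ and
\[
\mathcal Q_\alpha(u,v)=\frac12\int_K\langle\nabla_\alpha u,\nabla_\alpha v\rangle\,d\mu,
\qquad u,v\in\WK .
\]
The gradient of a Sobolev function vanishes a.e.\ on the set where the function
vanishes (\cite[Prop.~1.3.16]{N}, applied to the Malliavin derivative
$Q^{\alpha/2}\nabla_\alpha u$). So it makes no difference whether one
integrates over $K$ or over $H$, and $\mathcal Q_\alpha(u,u)=a(u)$.

The \emph{weak solution} of \eqref{problem} is the unique $\varphi\in\WK$ such
that
\begin{equation}\label{weak}
\lambda(\varphi,v)+\mathcal Q_\alpha(\varphi,v)=(f,v)
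\qquad\text{for all } v\in\WK .
\end{equation}
Let $Y$ be the closure of $\WK$ in $L^2(K,\mu)$. Then $M_\alpha$ is the
self-adjoint operator in $Y$ associated with $\mathcal Q_\alpha$: for $f\in Y$,
the weak solution is $(\lambda-M_\alpha)^{-1}f$.

\section{The Dirichlet semigroup}

We first check that Lemma \ref{form} applies to $\TK(t)$, and then we compute
the limit \eqref{limit}.

\subsection{Observation at discrete times}

It is clear from \eqref{stopped} that
\begin{equation}\label{dom}
0\le\TK(t)f\le T_\alpha(t)f\qquad\text{if } f\ge0 .
\end{equation}
Hence \eqref{stopped} defines a contraction in $L^2(K,\mu)$. We compare it with
\[
B(t)f:=\one_K\,T_\alpha(t)f,\qquad f\in L^2(K,\mu).
\]
Since $(B(t)f,g)=(T_\alpha(t)f,g)$ for $f,g\in L^2(K,\mu)$, each $B(t)$ is a
self-adjoint contraction in $L^2(K,\mu)$.

\begin{prop}\label{sampling}
For $t>0$ and $f\in L^2(K,\mu)$,
\begin{equation}\label{product}
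\TK(t)f=\lim_{n\to\infty}B(t/n)^nf\qquad\text{in } L^2(K,\mu).
\end{equation}
The operators $\TK(t)$ are self-adjoint, and $\TK(t+s)=\TK(t)\TK(s)$.
\end{prop}

\begin{proof}
All the operators are contractions, so we may take $f$ bounded. For a partition
$0=t_0<\dots<t_n=t$, the Markov property gives
\[
B(t_1-t_0)\cdots B(t_n-t_{n-1})f(x)
=\E\Big[f(X(t,x))\prod_{j=0}^{n-1}\one_K(X(t_j,x))\Big].
\]
If $\tau_x\ge t$, the product of the indicators is $1$. If $\tau_x<t$, the
continuous path stays in the open set $H\setminus K$ during some subinterval of
$[0,t)$, so the product is $0$ once the mesh is small enough. By dominated
convergence, along any sequence of partitions with mesh tending to $0$, the
left hand side converges to $\TK(t)f$ pointwise and in $L^2(K,\mu)$.

Uniform partitions give \eqref{product}, and with it self-adjointness. Joining
uniform partitions of $[0,t]$ and $[t,t+s]$ gives
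$\TK(t+s)f=\lim_n B(t/n)^nB(s/n)^nf=\TK(t)\TK(s)f$.
\end{proof}

From now on, $\Pi$ and $\LK$ denote the projection and the generator that Lemma
\ref{form} attaches to $\TK(t)$.

\subsection{Identification of the generator}

\begin{thm}\label{main}
Let $K\subset H$ be closed and let $\alpha\in[0,1]$. For all $\lambda>0$ and
$f\in L^2(K,\mu)$, the function $\varphi$ given by \eqref{laplace} lies in
$\WK$ and solves \eqref{weak}. The range of $\Pi$ is $Y$, and $\LK=M_\alpha$.
That is, $\TK(t)=e^{tM_\alpha}$ on $Y$ and $\TK(t)=0$ on its orthogonal
complement.
\end{thm}

\begin{proof}
For $u\in L^2(K,\mu)$ put
\[
a_t(u)=\frac{(u-B(t)u,u)}{t},\qquad b_t(u)=\frac{(u-\TK(t)u,u)}{t}.
\]
As $t\to0$, $a_t(u)$ tends to $a(u)$ by \eqref{a}, and $b_t(u)$ has a limit
$b(u)\in[0,+\infty]$ by Lemma \ref{form}. We show that $a(u)=b(u)$.

\medskip
\noindent\emph{First step: $b(u)\le a(u)$.}
Since $1-r^n\le n(1-r)$ for $|r|\le1$, every self-adjoint contraction $B$
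satisfies $I-B^n\le n(I-B)$. Therefore
\[
\frac{(u-B(t/n)^nu,u)}{t}\le\frac{(u-B(t/n)u,u)}{t/n}=a_{t/n}(u).
\]
Letting $n\to\infty$ and using \eqref{product}, we get $b_t(u)\le a(u)$. Now
let $t\to0$.

\medskip
\noindent\emph{Second step: $a(u)\le b(u)$.}
We may assume that $b(u)<\infty$. A positivity preserving operator $N$
satisfies $|(Nu,u)|\le(N|u|,|u|)$. By \eqref{dom} this applies to $N=\TK(t)$
and to $N=B(t)-\TK(t)$, and it gives respectively
\[
b_t(|u|)\le b_t(u),\qquad a_t(u)+a_t(|u|)\le b_t(u)+b_t(|u|).
\]
Letting $t\to0$, we obtain
\[
a(u)+a(|u|)\le b(u)+b(|u|)\le 2b(u)<\infty .
\]
Since $b(|u|)\le a(|u|)$ by the first step, it follows that $a(u)\le b(u)$.

\medskip
\noindent\emph{Conclusion.}
By \eqref{limit}, \eqref{a} and polarization, the equality $a=b$ on
$L^2(K,\mu)$ means that
\begin{equation}\label{sqrt}
\begin{gathered}
D((-\LK)^{1/2})=\WK,\\
((-\LK)^{1/2}u,(-\LK)^{1/2}v)=\mathcal Q_\alpha(u,v).
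\end{gathered}
\end{equation}
Taking closures in the first identity, we see that the range of $\Pi$ is $Y$.
Since $\TK(t)=\TK(t)\Pi$, we have
$\varphi=(\lambda-\LK)^{-1}\Pi f\in D(\LK)\subset\WK$, and for $v\in\WK$
\[
\lambda(\varphi,v)+\mathcal Q_\alpha(\varphi,v)
=(\lambda\varphi-\LK\varphi,v)=(\Pi f,v)=(f,v).
\]
This is \eqref{weak}. In particular $\LK$ and $M_\alpha$ have the same
resolvent in $Y$, so they coincide.
\end{proof}

\subsection{Consequences}

The description of $\WK$ as the domain of a square root, given in
\cite[\S3.3]{DL}, is contained in \eqref{sqrt}. The theorem also tells us
exactly when $Y$ is the whole of $L^2(K,\mu)$.

\begin{cor}
The following are equivalent:
\begin{itemize}
\item[(i)] $\WK$ is dense in $L^2(K,\mu)$;
\item[(ii)] $\TK(t)$ is a $C_0$-semigroup in $L^2(K,\mu)$;
\item[(iii)] $\p(\tau_x>0)=1$ for $\mu$-a.e.\ $x\in K$.
\end{itemize}
They hold if $\mu(\partial K)=0$. Whenever they hold, $M_\alpha$ generates
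$\TK(t)$ in $L^2(K,\mu)$.
\end{cor}

\begin{proof}
For $f\in C_b(K)$ and $x\in K$, dominated convergence gives
$\TK(t)f(x)\to\p(\tau_x>0)f(x)$ as $t\to0$. So $\Pi$ is the multiplication by
$\p(\tau_x>0)$, and by Theorem \ref{main} each of the three conditions says
that $\Pi=I$. Finally, $\tau_x>0$ a.s.\ if $x$ is an interior point of $K$.
\end{proof}

\begin{ex}\label{cantor}
Let $e_1$ be a unit eigenvector of $Q$, let $C\subset[0,1]$ be a Cantor set of
positive Lebesgue measure, and let
$K=\{x\in H:\langle x,e_1\rangle\in C\cup[2,3]\}$. This set is closed and has
nonempty interior. The process $\langle X(t,x),e_1\rangle$ is a nondegenerate
one dimensional Ornstein--Uhlenbeck process, so a.s.\ it is constant on no
interval. Since $C$ is totally disconnected, $\tau_x=0$ a.s.\ whenever
$\langle x,e_1\rangle\in C$. These points form a set of positive measure, so
$Y\ne L^2(K,\mu)$.
\end{ex}

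\begin{rem}
The Gaussian structure served only to write $a(u)$ as the integral in
\eqref{a}. The proofs of Proposition \ref{sampling} and Theorem \ref{main}
apply to any Markov process with right continuous paths in a separable metric
space that is symmetric with respect to a probability measure. They show that
the form of the semigroup stopped on leaving a closed set $K$ is the
restriction of the original form to the functions vanishing a.e.\ outside $K$.
\end{rem}

\end{document}
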